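# Affine invariant point processes over arithmetic quotients

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper has two aims. The first is to prove a conditional form of the Siegel mean value formula, in which a random point set is averaged while a point of a homogeneous space is held fixed. The second is to use this formula to classify the affine invariant point processes that come from arithmetic homogeneous spaces.

Fix $d\ge 2$. Let $H=\mathrm{SL}(d,\mathbf R)$ and $A=H\ltimes \mathbf R^d$, and write $T_v$ for translation by $v$. A *point process* will be a random locally finite subset of $\mathbf R^d$ of finite intensity. It is *invariant* if its law is $A$-invariant. Marklof has asked for a classification of the invariant point processes (see [4, §1.3]).

We recall two earlier theorems. An *ordinary cut-and-project set* is the projection to $\mathbf R^d$ of those points of an affine lattice in $\mathbf R^d\times\mathbf R^n$ whose second coordinate lies in a compact window.

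THEOREM 0.1 (Rühr, Smilansky and Weiss [12]). *Let $\mu$ be an ergodic $H$-invariant probability measure carried by irreducible cut-and-project sets. Up to rescaling, $\mu$ arises, with a fixed window, from the invariant measure on a closed orbit in a space of affine lattices. The Levi factor of the group of this orbit comes from $\mathrm{SL}_k$ or $\mathrm{Sp}_{2k}$ over a real number field.*

Here the cut-and-project structure is a hypothesis. In the discrete analogue of the problem no such hypothesis is needed, and polynomials of every degree appear.

THEOREM 0.2 (Frączyk and Machado [4]). *Let $d\ge3$. Up to an error of arbitrarily small intensity, every $\mathrm{ASL}(d,\mathbf Z)$-invariant random subset of $\mathbf Z^d$ is obtained as follows. One chooses a random polynomial map into a torus, and keeps each site independently with a probability depending on the value of the map there.*

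Frączyk and Machado conjecture that an invariant process in $\mathbf R^d$ which is not Poisson meets an invariant ordinary cut-and-project set in some invariant coupling ([4, Conjecture 1.5]). They also ask whether the polynomial examples have continuous analogues, "higher cut-and-project sets", which are not contained in ordinary ones.

We shall solve Marklof's problem for the processes that are functions on arithmetic homogeneous spaces, and answer the question on higher cut-and-project sets, in the negative, for the same class. No assumption is made on how the points are obtained from the homogeneous space. Marklof's problem for arbitrary processes is not settled here.

To state the results, let $t\neq0$ be a linear form on $\mathbf R^n$, and let $A$ act on $\mathbf R^d\times\mathbf R^n$ by

$$(0.3)\qquad (h,b)(x,y)=(hx+t(y)b,\;y).$$

The map $\pi(x,y)=x/t(y)$ is $A$-equivariant. If $\mathcal L$ is a lattice and $W$ is a compact set disjoint from $\ker t$, we call

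$$(0.4)\qquad \Pi(\mathcal L,W)=\{\pi(x,y)\mid (x,y)\in\mathcal L,\ y\in W\}$$

a *projective cut-and-project set*. It is locally finite. It is ordinary when $t(\mathcal L)=\mathbf Z$ and $t=1$ on $W$.

*Definition* 0.5. Let $\mathbf G$ be a connected, simply connected linear algebraic group over $\mathbf Q$, with Lie algebra $\mathfrak g$ over $\mathbf Q$. Let $G=\mathbf G(\mathbf R)^0$, let $\Gamma\subset G$ be an arithmetic subgroup, and let $\varphi:A\to G$ be a continuous homomorphism. Denote by $\mathfrak h,\mathfrak v\subset\mathfrak g_{\mathbf R}$ the images of the Lie algebras of $H$ and $\mathbf R^d$. Assume that

$$(0.6)\qquad \text{no proper ideal }\mathfrak i\subset\mathfrak g\text{ satisfies }\mathfrak h\subset\mathfrak i_{\mathbf R}.$$

The space $X=G/\Gamma$, with its Haar probability measure $m$ and its $A$-action, is an *arithmetic system*. A *process over $X$* is a point process $\Lambda(\omega)$, $\omega\in X$, given by an equivariant Borel map.

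The group $\mathbf G$ need not be semisimple. We shall see in Section 2 that every ergodic action of $A$ on a finite volume arithmetic quotient is a factor of an arithmetic system.

THEOREM 0.7. *Let $X$ be an arithmetic system. There is an equivariant family of countable sets $S(\omega)\subset\mathbf R^d$ with the following properties.*

I. *The set $S(g\Gamma)$ is covered by countably many projective cut-and-project sets $\Pi(\rho_j(g)\mathcal L_j,W_j)$. Here $\rho_j$ is a $\mathbf Q$-representation of $\mathbf G$ on which $A$ acts by (0.3), and $\mathcal L_j$ is a $\Gamma$-invariant lattice. If $\varphi(\mathbf R^d)$ lies in the unipotent radical, the covering sets may be taken to be ordinary.*

II. *Let $(\Lambda,\omega)$ be any $A$-invariant coupling of a point process with $(X,m)$. There is a constant $c\geq0$ such that for every Borel function $\psi\ge0$*

$$(0.8)\qquad \mathbf E\Big[\sum_{v\in\Lambda\setminus S(\omega)}\psi(v)\;\Big|\;\omega\Big]=c\int_{\mathbf R^d}\psi(u)\,du\qquad\text{a.e.}$$

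III. *If $\Lambda$ is a process over $X$, then $\Lambda(\omega)\subset S(\omega)$ a.e. More precisely, $\Lambda(g\Gamma)$ is a.e. a countable union of sets*

$$(0.9)\qquad \{\pi(\rho(g\gamma)e)\mid \gamma\in\Gamma,\ \kappa(g\gamma)\in W\}.$$

*Here $\rho$ is as in Part I, $e$ is a rational vector, and $W$ is a Borel window. The map $\kappa$ records the internal coordinate $y$ together with a mark in a finite union of compact nilmanifolds. Conversely, every set (0.9) is equivariant.*

The pairs $(\rho,e)$ which occur are of two explicit types (Definition 4.1), and $\kappa$ is defined in Section 6.

Translations lie in the unipotent radical in the constructions that use polynomials, or polynomial maps into nilmanifolds, with Haar-random coefficients. By Parts I and III, all such processes are covered by invariant ordinary cut-and-project sets. So polynomials can thin a cut-and-project set but cannot produce points outside these sets. By ergodicity, a nonempty process of this kind meets one of the covering sets almost surely, which is the conclusion of [4, Conjecture 1.5].

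At the other extreme we have

COROLLARY 0.10. *Suppose $\mathbf G$ is almost $\mathbf Q$-simple and there is a nonempty process over $X$. Then $\mathbf G\cong\mathrm{Res}_{K/\mathbf Q}\mathrm{SL}_k$ for a number field $K$ and some $k>d$, and $A$ acts on $(K\otimes\mathbf R)^k$ by (0.3). There are no marks: the windows in (0.9) are subsets of $\mathbf R^n$.*

Thus the arithmetic quotients of symplectic, orthogonal and exceptional groups carry no invariant point process, unless the group is isomorphic to one of the groups just listed. The next corollary applies to congruence towers, and to constructions that use polynomials of unbounded degree.

COROLLARY 0.11. *Let $\Lambda$ be a process over an inverse limit of arithmetic systems $X_j$, and let $S_j$ be the sets of Theorem 0.7 for $X_j$. Then $\Lambda\subset\bigcup_jS_j(\omega_j)$ a.e.*

The first step resembles Veech's proof of the Siegel formula [14]. The mean of an invariant random set is an invariant measure, and invariance identifies it. In Section 1 we consider the mean measure on $\mathbf R^d\times X$, which gives an $H$-invariant measure $\nu$ on $X$. Ratner's theorem then takes over the role played in [14] by the uniqueness of Lebesgue measure. It places the non-Haar part of $\nu$ on certain subvarieties (Section 2).

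The main observation is that the $\mathbf R^d$-translates of such a subvariety must fill a set of positive measure. This forces $H$ to act in the normal direction by one copy of $\mathbf R^d$ plus a trivial representation. Section 3 shows that only affine and projective spaces have this property. Section 4 constructs $\rho$, and Sections 5 and 6 complete the proofs. Section 7 contains two examples.

Several ingredients have earlier sources. Ratner's theorem and Veech's argument were first combined for cut-and-project sets by Marklof and Strömbergsson [8]. The measure $\nu$ is a Palm, or transverse, measure; for its relation to Siegel formulas see Björklund and Hartnick [1]. The sets $N(\mathfrak m)$ below are those of Dani and Margulis [3]. Radial projections of random lattices occur in Marklof's work on Farey points [7].

## 1. The mean measure of a coupling

Let $(\Lambda,\omega)$ be an $A$-invariant coupling of a point process with $(X,m)$.

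LEMMA 1.1. *There is a finite $H$-invariant measure $\nu$ on $X$ such that for every Borel function $F\ge0$*

$$(1.2)\qquad \mathbf E\sum_{v\in\Lambda}F(v,T_{-v}\omega)=\int_X\int_{\mathbf R^d}F(v,\eta)\,dv\,\nu(d\eta).$$

*If $B\subset X$ is $\sigma$-compact and $\nu(B)>0$, then $m(\bigcup_vT_vB)>0$. If $\nu=cm$, then $\mathbf E[\sum_{v\in\Lambda}\psi(v)\mid\omega]=c\int\psi$ for every Borel $\psi\geq 0$.*

*Proof.* The left side of (1.2) defines a measure on $\mathbf R^d\times X$. Applying $T_b$ to $(\Lambda,\omega)$ changes $(v,T_{-v}\omega)$ into $(v+b,T_{-v}\omega)$. So for each Borel set $B\subset X$, the mass of $D\times B$ is a locally finite, translation invariant measure in $D$. It is therefore a multiple $\nu(B)$ of Lebesgue measure, and (1.2) follows.

Applying $h\in H$ changes $(v,\eta)$ into $(hv,h\eta)$. Since $\det h=1$, the measure $\nu$ is $H$-invariant.

If $\nu(B)>0$, then by (1.2) there is, with positive probability, a point $v$ such that $\omega\in T_vB$. For the last assertion take $F(v,\eta)=\psi(v)f(T_v\eta)$, with $f\geq0$ Borel, and use the invariance of $m$. □

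## 2. Arithmetic systems

By (0.6), $\mathfrak g=[\mathfrak g,\mathfrak g]$. Hence the radical $\mathfrak u$ of $\mathfrak g$ is unipotent and $\Gamma$ is a lattice. As $\mathbf G$ is also simply connected, each finite dimensional $\mathbf Q$-representation of $\mathfrak g$ comes from one of $\mathbf G$.

Suppose $A$ acts ergodically on a finite volume arithmetic quotient of any connected $\mathbf Q$-group. Then (0.6) holds. Otherwise $[\mathfrak i,\mathfrak i]$ is the Lie algebra of a proper normal $\mathbf Q$-subgroup containing $\varphi(A)$, and $A$ acts trivially on the corresponding nontrivial factor. The map $\varphi$ lifts to the simply connected cover of the group, so the action is a factor of an arithmetic system.

The largest ideal of $\mathfrak g_{\mathbf R}$ contained in $\mathfrak m_{\mathbf R}$, for a subalgebra $\mathfrak m\subset\mathfrak g$, is defined over $\mathbf Q$. Indeed, it is the intersection of the spaces $\mathfrak m_0=\mathfrak m_{\mathbf R}$, $\mathfrak m_{j+1}=\{\xi\in\mathfrak m_j\mid[\mathfrak g,\xi]\subset\mathfrak m_j\}$. Thus (0.6) implies

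$$(2.1)\qquad \text{if }\mathfrak m\ne\mathfrak g,\text{ no ideal of }\mathfrak g_{\mathbf R}\text{ lies between }\mathfrak h\text{ and }\mathfrak m_{\mathbf R}.$$

LEMMA 2.2. *Let $\mathfrak a\subset\mathfrak b\subset\mathfrak c$ be real or complex Lie algebras, with $\mathfrak a$ semisimple. If $\mathfrak a$ acts trivially on $\mathfrak c/\mathfrak b$, then the ideal of $\mathfrak c$ generated by $\mathfrak a$ lies in $\mathfrak b$.*

*Proof.* Write $\mathfrak c=\mathfrak z\oplus\mathfrak d$, where $\mathfrak z$ is the centralizer of $\mathfrak a$ and $\mathfrak d=[\mathfrak a,\mathfrak c]$. Then $\mathfrak a\subset\mathfrak d\subset\mathfrak b$ and $[\mathfrak z,\mathfrak d]\subset\mathfrak d$. The subalgebra generated by $\mathfrak d$ is normalized by $\mathfrak z$ and by $\mathfrak d$, so it is an ideal. □

We use measure rigidity in the following form.

THEOREM 2.3 (Ratner [11], Shah [13, Proposition 3.2]). *Let $\sigma$ be an ergodic $H$-invariant probability measure on $G/\Gamma$. There are $g\in G$ and a connected $\mathbf Q$-subgroup $\mathbf L$ such that $L=\mathbf L(\mathbf R)^0$ contains $g^{-1}\varphi(H)g$, and $\sigma$ is the $gLg^{-1}$-invariant probability measure on $gL\Gamma/\Gamma$.*

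For a subalgebra $\mathfrak m\subset\mathfrak g$ put

$$N(\mathfrak m)=\{g\in G\mid \mathrm{Ad}(g^{-1})\mathfrak h\subset\mathfrak m_{\mathbf R}\}.$$

There are only countably many such $\mathfrak m$.

COROLLARY 2.4. *An ergodic $H$-invariant probability measure other than $m$ is carried by $N(\mathfrak m)\Gamma/\Gamma$ for some maximal proper subalgebra $\mathfrak m\subset\mathfrak g$. The measure $m$ is $H$-ergodic.*

*Proof.* For the first statement, take $\mathfrak m$ to contain the Lie algebra of $\mathbf L$. By (2.1), $N(\mathfrak m)$ is a proper analytic subset of the connected group $G$, so it is null. Hence almost every ergodic component of $m$ equals $m$. □

This corollary uses only (0.6) and the restriction of $\varphi$ to $H$. It does not require $\mathbf G$ to be simply connected.

Let $Z$ be the centralizer of $\varphi(H)$ in $G$, with Lie algebra $\mathfrak z$. Let $M$ be the connected Lie subgroup with Lie algebra $\mathfrak m_{\mathbf R}$.

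LEMMA 2.5. *$N(\mathfrak m)$ is a countable union of sets $Zg_0M$.*

*Proof.* Since $\mathfrak h$ is semisimple, $H^1(\mathfrak h,\mathfrak m_{\mathbf R})=0$ for every homomorphism $\mathfrak h\to\mathfrak m_{\mathbf R}$. The $M$-orbits in the space of these homomorphisms are therefore open ([10]), and so countable in number. Under $g\mapsto\mathrm{Ad}(g^{-1})|_{\mathfrak h}$, the preimage of an orbit is empty or of the form $Zg_0M$. □

## 3. Maximal subalgebras

Call a representation of $\mathfrak{sl}(d,\mathbf R)$ *minimal* if it is the direct sum of one copy of $\mathbf R^d$ and a trivial representation.

PROPOSITION 3.1. *Let $\mathfrak m$ be a maximal proper subalgebra of $\mathfrak g$. Let $\mathfrak h_1\subset\mathfrak m_{\mathbf R}$ be a copy of $\mathfrak{sl}(d,\mathbf R)$ whose representation on $\mathfrak g_{\mathbf R}/\mathfrak m_{\mathbf R}$ is minimal. Then there are a $\mathbf Q$-representation $(\rho,E)$ of $\mathfrak g$ and a vector $e\in E$ such that:*

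(i) *the representation of $\mathfrak h_1$ on $E_{\mathbf R}$ is minimal;*

(ii) *$[\mathfrak m,\mathfrak m]e=0$, and the annihilator of $e$ is contained in $\mathfrak m$.*

*Moreover, one of the following holds.*

(a) *$E=U\oplus\mathbf Qe$, where $U$ is an irreducible subrepresentation and $\mathfrak ue=U$.*

(b) *$E=K^k$ for a number field $K$, and $\rho(\mathfrak g)$ is a $K$-subalgebra of $\mathfrak{sl}_k(K)$. There is exactly one embedding $\sigma:K\to\mathbf C$ for which $\mathfrak h_1$ acts nontrivially on $E\otimes_\sigma\mathbf C$, and $\mathfrak g$ acts irreducibly on that space.*

*Proof.* Divide by the largest ideal contained in $\mathfrak m$. We may then assume that $\mathfrak m$ contains no nonzero ideal. The radical of the original algebra maps onto the radical of the quotient.

*Case* 1. *$\mathfrak g$ has a nonzero abelian ideal $U$.* By maximality, $\mathfrak g=U+\mathfrak m$. The intersection $U\cap\mathfrak m$ is an ideal, hence zero. Maximality also shows that $U$ is irreducible. Let $\mathfrak g$ act on $E=U\oplus\mathbf Qe$ by

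$$(u+\mu)(u'+se)=[\mu,u']+su\qquad(u,u'\in U,\ \mu\in\mathfrak m,\ s\in\mathbf Q).$$

The annihilator of $e$ is $\mathfrak m$, and $U\cong\mathfrak g/\mathfrak m$ as an $\mathfrak m$-module. This gives (i), (ii) and (a).

*Case* 2. *$\mathfrak g$ is semisimple.* A maximal proper subalgebra is then parabolic or reductive in $\mathfrak g$ ([2, VIII, §10, Corollary 1 to Theorem 2]).

Suppose $\mathfrak m$ is reductive. The Killing form of $\mathfrak g$ is nondegenerate on the semisimple algebra $\mathfrak m'=[\mathfrak m,\mathfrak m]$. So $\mathfrak g_{\mathbf R}/\mathfrak m'_{\mathbf R}$ carries a nondegenerate $\mathfrak h_1$-invariant symmetric form. This representation is minimal, because $\mathfrak m/\mathfrak m'$ is trivial. Its summand $\mathbf R^d$ is orthogonal to the trivial part, so the form is nondegenerate on $\mathbf R^d$. But $\mathfrak{sl}(d,\mathbf R)$ preserves no nonzero symmetric form on $\mathbf R^d$.

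Therefore $\mathfrak m$ is parabolic. It is the sum of its intersections with the simple ideals, so by maximality $\mathfrak g$ is $\mathbf Q$-simple. Thus $\mathfrak g$ is absolutely simple over a number field $K$, and $\mathfrak m$ is a parabolic $K$-subalgebra. We have

$$\mathfrak g_{\mathbf C}/\mathfrak m_{\mathbf C}=\bigoplus_{\tau:K\to\mathbf C}\mathfrak g_\tau/\mathfrak m_\tau .$$

If $\mathfrak h_1$ has nonzero projection to $\mathfrak g_\tau$, then by Lemma 2.2 it acts nontrivially on $\mathfrak g_\tau/\mathfrak m_\tau$. By minimality this happens for exactly one embedding, say $\sigma$.

We claim that $\mathfrak m_\sigma$ is a maximal parabolic subalgebra of $\mathfrak g_\sigma$. Choose a Levi factor containing the projection of $\mathfrak h_1$, and let $\Sigma$ be the set of simple roots outside it. Identify $\mathfrak g_\sigma/\mathfrak m_\sigma$ with the opposite nilradical, graded by the coefficients of the roots in $\Sigma$. Exactly one graded piece is a nontrivial $\mathfrak h_1$-module. The pieces of total degree one generate the nilradical, so the nontrivial piece has degree one and belongs to a single root $\alpha\in\Sigma$.

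Suppose $\beta\in\Sigma$ and $\beta\ne\alpha$, and let $\mathfrak p_\beta\supset\mathfrak m_\sigma$ be the maximal parabolic attached to $\beta$. Then $\mathfrak h_1$ acts trivially on $\mathfrak g_\sigma/\mathfrak p_\beta$, contrary to Lemma 2.2. Hence $\Sigma=\{\alpha\}$, as claimed.

Let $Y$ be the flag variety of $\mathfrak m$. It is defined over $K$ and has a $K$-point $o$. By the claim, $Y_\sigma=Y\otimes_\sigma\mathbf C$ has Picard group $\mathbf Z$.

The group $\mathrm{SL}(d,\mathbf C)$ acts on $Y_\sigma$ and fixes $o$. Its tangent representation at $o$ is $\mathbf C^d$ plus a trivial one. Cartan's linearization theorem, applied to $\mathrm{SU}(d)$, gives holomorphic coordinates at $o$ in which the vector fields of $\mathfrak{sl}(d,\mathbf C)$ are linear. In these coordinates an elementary nilpotent matrix gives the field $x_2\,\partial/\partial x_1$. So $Y_\sigma$ has a nonzero vector field that vanishes along a divisor, and this divisor is ample.

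A smooth complex projective variety with a nonzero vector field vanishing along an ample divisor is a projective space (Mori and Sumihiro [9], Wahl [15]). Thus $Y$ is a Severi–Brauer variety with a rational point, and so $Y\cong\mathbf P^{k-1}$ over $K$.

The action on $Y$ gives a $K$-linear embedding $\mathfrak g\to\mathfrak{sl}_k(K)$. Put $E=K^k$, and let $e$ span the line $o$. The stabilizer of $Ke$ is $\mathfrak m$, which proves (ii). The action on $Y_\sigma$ is transitive, so $E_\sigma=E\otimes_\sigma\mathbf C$ is irreducible. Finally, $\mathfrak h_1$ kills $e$, acts trivially on $E_\tau$ for $\tau\ne\sigma$, and acts on $E_\sigma/\mathbf Ce$ as it does on the tangent space at $o$. This proves (i) and (b). □

## 4. Basic pairs

*Definition* 4.1. Let $(\rho,E)$ be a $\mathbf Q$-representation of $\mathbf G$, and let $e\in E$. The pair $(E,e)$ is *basic* if $A$ acts on $E_{\mathbf R}$ by (0.3) in suitable coordinates, and one of the following holds.

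(a) $E=U\oplus\mathbf Qe$, where $U$ is an irreducible subrepresentation and $\mathfrak ue=U$.

(b) $E=K^k$ for a number field $K$, $\rho(\mathfrak g)=\mathfrak{sl}_k(K)$, and $e\ne0$.

We regard $t$ as an $A$-invariant linear form on $E_{\mathbf R}$. If $t(w)\ne0$, then $\pi(w)$ is the unique $v$ such that $T_{-v}w$ is fixed by $H$. So $\pi$ does not depend on the coordinates.

Up to isomorphism there are countably many basic pairs. If $(E,e)$ is basic, so is $(E,\rho(\gamma)e)$ for $\gamma\in\Gamma$. In case (a) this holds because $\mathfrak u$ kills the irreducible representation $U$ and the perfect group $\mathbf G$ acts trivially on $E/U$.

In both cases the orbit $\rho(G)e$ spans $E_{\mathbf R}$. Therefore

$$G_e=\{g\in G\mid t(\rho(g)e)\ne0\}$$

is the complement of a proper analytic set. It is conull, and invariant on the left under $\varphi(A)$.

PROPOSITION 4.2. *Let $\mathfrak m$ be a maximal proper subalgebra of $\mathfrak g$. Suppose $\varphi(\mathbf R^d)N(\mathfrak m)$ has positive Haar measure. Then there is a basic pair $(E,e)$ such that $\rho(g)e$ is fixed by $H$ for every $g\in N(\mathfrak m)$.*

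*Proof.* By Lemma 2.5 there is $g_0\in N(\mathfrak m)$ such that the smooth map

$$\mathbf R^d\times Z\times M\to G,\qquad (b,z,\mu)\mapsto\varphi(T_b)\,zg_0\,\mu$$

has an image of positive measure. By Sard's theorem it has a regular point $(b,z,\mu)$. With $g_1=zg_0$, surjectivity of the differential reads

$$(4.3)\qquad \mathfrak g_{\mathbf R}=\mathrm{Ad}(g_1^{-1})(\mathfrak v+\mathfrak z)+\mathfrak m_{\mathbf R}.$$

Put $\mathfrak h_1=\mathrm{Ad}(g_1^{-1})\mathfrak h\subset\mathfrak m_{\mathbf R}$. By (4.3), the $\mathfrak h_1$-module $\mathfrak g_{\mathbf R}/\mathfrak m_{\mathbf R}$ is a quotient of a minimal one. By Lemma 2.2 and (2.1) it is not trivial. Hence it is minimal, and

$$(4.4)\qquad \mathrm{Ad}(g_1^{-1})\mathfrak v\not\subset\mathfrak m_{\mathbf R}.$$

Take $(E,e)$ from Proposition 3.1, and integrate $\rho$ to $\mathbf G$. If $g\in N(\mathfrak m)$, the perfect algebra $\mathrm{Ad}(g^{-1})\mathfrak h$ lies in $[\mathfrak m,\mathfrak m]_{\mathbf R}$. So it kills $e$, and $H$ fixes $\rho(g)e$.

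It remains to show that the pair is basic. By (i) we may write $E_{\mathbf R}=\mathbf R^d\times\mathbf R^n$, with $H$ acting on the first factor. Let $\xi_b\in\mathrm{End}(E_{\mathbf R})$ be the infinitesimal action of $b\in\mathbf R^d$. The map $b\mapsto\xi_b$ is $H$-equivariant. The module $\mathrm{End}(\mathbf R^d)$ contains no copy of $\mathbf R^d$, and $\mathbf R^d$ is self-dual only when $d=2$. It follows that

$$\xi_b(x,y)=\big(t(y)b,\ \det(b,x)\,y_0\big)$$

for a linear form $t$ and a vector $y_0\in\mathbf R^n$, the second component being present only when $d=2$.

By (4.4) and (ii), some $\xi_b$ does not kill the $H$-fixed vector $\rho(g_1)e$. Hence $t\ne0$. When $d=2$, the second component of $[\xi_b,\xi_{b'}](x,y)$ is $2t(y)\det(b,b')y_0$. Translations commute, so $y_0=0$. Thus $A$ acts by (0.3).

In case (a) of Proposition 3.1 we are done. In case (b), each $\xi_b$ preserves the summands $E_\tau$ of $E_{\mathbf C}$ and has its image in $E_\sigma$. So it belongs to $\rho(\mathfrak g)_\sigma$. An irreducible subalgebra of $\mathfrak{sl}_k(\mathbf C)$ that contains an operator of rank one is $\mathfrak{sl}_k(\mathbf C)$ or a symplectic algebra ([5]). In a symplectic algebra the kernel of a rank one operator determines its image. For independent $b,b'$, however, $\xi_b$ and $\xi_{b'}$ have the same kernel and different images. Hence $\rho(\mathfrak g)_\sigma=\mathfrak{sl}_k(\mathbf C)$, and $\rho(\mathfrak g)=\mathfrak{sl}_k(K)$. □

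## 5. The conditional Siegel formula

Define

$$(5.1)\qquad S(g\Gamma)=\{\pi(\rho(g)e)\mid (E,e)\text{ basic},\ g\in G_e\}.$$

This set is countable, depends only on $g\Gamma$, and is equivariant.

*Proof of Theorem* 0.7, *Part* I. Let $(E,e)$ be basic. The vector $e$ lies in a $\Gamma$-invariant lattice $\mathcal L\subset E$. Exhaust $\mathbf R^n\setminus\ker t$ by compact sets $W_j$. Then the sets $\Pi(\rho(g)\mathcal L,W_j)$ cover the contribution of $(E,e)$ to (5.1).

Now suppose $\mathfrak v\subset\mathfrak u_{\mathbf R}$. Type (b) cannot occur, since there $\rho(\mathfrak u)=0$ while translations act nontrivially. In type (a), $\mathfrak u$ kills $U$, so $t$ vanishes on $U$. Rescale the coordinates so that $t(e)=1$. Then $\rho(g)(e+\mathcal L\cap U)$ is an affine lattice in the hyperplane $\{t=1\}\cong\mathbf R^d\times\mathbf R^{n-1}$. It depends only on $g\Gamma$, and it contains $\rho(g)e$. On this hyperplane $\pi$ is the projection to $\mathbf R^d$. Exhausting $\mathbf R^{n-1}$ by compact windows gives a cover by ordinary cut-and-project sets. □

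*Proof of Theorem* 0.7, *Part* II. Since $S$ is equivariant, we may replace $\Lambda$ by $\Lambda\setminus S(\omega)$. Let $\nu$ be the measure of Lemma 1.1. By (1.2),

$$(5.2)\qquad \nu\{\eta\in X\mid 0\in S(\eta)\}=0.$$

We claim that $\nu(N(\mathfrak m)\Gamma/\Gamma)=0$ for every maximal proper subalgebra $\mathfrak m$. Suppose not. By Lemma 1.1, $\varphi(\mathbf R^d)N(\mathfrak m)$ has positive measure. Let $(E,e)$ be the basic pair given by Proposition 4.2.

If $g\in N(\mathfrak m)\cap G_e$, then $\pi(\rho(g)e)=0$, and so $0\in S(g\Gamma)$. By (5.2), the image of $N(\mathfrak m)\cap G_e$ in $X$ is $\nu$-null. The set $G\setminus G_e$ is closed, Haar-null and invariant under $\varphi(\mathbf R^d)$. By Lemma 1.1 its image is $\nu$-null as well. This contradiction proves the claim.

By the claim and Corollary 2.4, $\nu$-almost every $H$-ergodic component of $\nu$ equals $m$. Thus $\nu=cm$, and (0.8) follows from Lemma 1.1. □

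*Proof of Corollary* 0.11. Put $\Lambda'=\Lambda\setminus\bigcup_jS_j(\omega_j)$, and let $c$ be its intensity. Part II, applied to the coupling $(\Lambda',\omega_j)$, gives

$$\mathbf E\big[\mathrm{Card}(\Lambda'\cap D)\mid\omega_j\big]=c\,|D|$$

for every ball $D$ and every $j$. By martingale convergence, $\mathrm{Card}(\Lambda'\cap D)=c|D|$ a.e. The left side is an integer and $|D|$ is arbitrary, so $c=0$. □

Taking all $X_j$ equal to $X$ gives the first assertion of Part III.

## 6. Windows

Fix a basic pair $(E,e)$. Let $\mathbf P\subset\mathbf G$ be the stabilizer of $e$, and let $\mathfrak p$ be its Lie algebra. Let $\mathbf L$ be the last term of the derived series of $\mathbf P^0$, with Lie algebra $\mathfrak l$. Put $L=\mathbf L(\mathbf R)^0$ and $\Gamma_e=\Gamma\cap\mathbf P$.

LEMMA 6.1. *The group $\mathbf P^0/\mathbf L$ is unipotent. If $H$ fixes $\rho(g)e$, then $g^{-1}\varphi(H)g$ is contained in $L$ and acts ergodically on $L/(\Gamma\cap L)$.*

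*Proof.* Suppose $H$ fixes $\rho(g)e$. Such elements $g$ exist, as one sees by translating any element of $G_e$. The algebra $\mathfrak h_g=\mathrm{Ad}(g^{-1})\mathfrak h$ is perfect and lies in $\mathfrak p_{\mathbf R}$, so it lies in $\mathfrak l_{\mathbf R}$. By (0.6), it has nonzero image in every $\mathbf Q$-simple quotient of $\mathfrak g$.

In type (a) we have $\mathfrak ge=U=\mathfrak ue$, and so $\mathfrak g=\mathfrak p+\mathfrak u$. Thus the radical of $\mathfrak p$ is $\mathfrak p\cap\mathfrak u$, and $\mathfrak p$ has the same simple quotients as $\mathfrak g$.

In type (b), write $\mathfrak g/\mathfrak u=\mathfrak{sl}_k(K)\oplus\mathfrak g'$. Then

$$\mathfrak p/\mathfrak u=\big(\mathfrak{sl}_{k-1}(K)\ltimes K^{k-1}\big)\oplus\mathfrak g'.$$

The perfect algebra $\mathfrak h_g$ acts nontrivially on $E_{\mathbf R}$, so it has nonzero image in $\mathfrak{sl}_{k-1}(K\otimes\mathbf R)$. In particular $k>d$.

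In both types the radical of $\mathfrak p$ is unipotent, which gives the first assertion. Also, $\mathfrak h_g$ has nonzero image in every $\mathbf Q$-simple quotient of $\mathfrak p$, and hence of $\mathfrak l$. Every proper ideal of the perfect algebra $\mathfrak l$ lies in the kernel of such a quotient. So (0.6) holds for $\mathbf L$ and $\mathfrak h_g$, and Corollary 2.4 gives ergodicity. □

For $g\in G_e$ put

$$v(g)=\pi(\rho(g)e),\qquad g^\flat=\varphi(T_{-v(g)})\,g .$$

Then $H$ fixes $\rho(g^\flat)e$. Define the internal space $I$ and the map $\kappa:G_e\to I$ by

$$(6.2)\qquad I=\{g\in G_e\mid v(g)=0\}/L\Gamma_e,\qquad \kappa(g)=g^\flat L\Gamma_e .$$

The $y$-coordinate of $\rho(g)e$ defines a map $I\to\mathbf R^n$. Its nonempty fibers are copies of $(G\cap\mathbf P)/L\Gamma_e$. The image of $\Gamma_e\cap\mathbf P^0$ in the unipotent group $\mathbf P^0/\mathbf L$ is arithmetic, so each fiber is a finite union of compact nilmanifolds.

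For $a\in A$ we have $v(\varphi(a)g)=av(g)$. By Lemma 6.1, $\kappa(\varphi(a)g)=\kappa(g)$. So for every Borel set $W\subset I$ the set (0.9), with $\gamma$ restricted by $g\gamma\in G_e$, is an equivariant function of $g\Gamma$.

*Proof of Theorem* 0.7, *Part* III. After a change on a null set, we may assume that $\Lambda(a\omega)=a\Lambda(\omega)$ for all $a$ and $\omega$ ([16, Proposition B.5]).

For a basic pair $(E,e)$, define $f:G_e\to\{0,1\}$ by letting $f(g)=1$ exactly when $v(g)\in\Lambda(g\Gamma)$. The function $f$ is invariant on the left under $\varphi(A)$ and on the right under $\Gamma_e$.

Fix $g\in G_e$. The function $l\mapsto f(gl)=f(g^\flat l)$ on $L/(\Gamma\cap L)$ is invariant under $(g^\flat)^{-1}\varphi(H)g^\flat$. By Lemma 6.1 it is a.e. equal to its mean $\bar f(g)\in\{0,1\}$.

The function $\bar f$ is Borel. It is invariant on the left under $\varphi(A)$ and on the right under $L\Gamma_e$. Hence $\bar f=\chi_W\circ\kappa$ for a Borel set $W\subset I$. By Fubini's theorem, $f=\bar f$ a.e. on $G$.

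It follows that for a.e. $g$, for every basic pair and every $\gamma\in\Gamma$,

$$v(g\gamma)\in\Lambda(g\Gamma)\iff\kappa(g\gamma)\in W.$$

We proved in Section 5 that $\Lambda\subset S$ a.e. By (5.1), $\Lambda(g\Gamma)$ is therefore the union of the sets (0.9) over all basic pairs. □

*Proof of Corollary* 0.10. By Part III a basic pair exists. Since $\mathfrak u=0$, it has type (b). As $\mathfrak g$ is $\mathbf Q$-simple, $\mathfrak g\cong\mathfrak{sl}_k(K)$, and $k>d$ by the proof of Lemma 6.1. The stabilizer $\mathbf P=\mathrm{Res}_{K/\mathbf Q}(\mathrm{SL}_{k-1}\ltimes\mathbf G_a^{k-1})$ is perfect and has a connected group of real points. So the fibers of $I\to\mathbf R^n$ are points. □

## 7. Two examples

*Example* 7.1. Let $\mathbf G=\mathrm{ASL}_d\ltimes\mathcal P_r$, where $\mathcal P_r$ is the space of polynomials of degree at most $r\ge1$, and let $\Gamma=\mathbf G(\mathbf Z)$. A point of $X$ is an affine lattice together with a polynomial function on it modulo $1$.

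Take the basic pair given by the affine action on $\mathbf Q^d$. Then $\mathbf P=\mathrm{SL}_d\ltimes\mathcal P_r$, and $\mathbf L$ is the subgroup whose polynomials vanish at $0$. The space $I$ is a circle, and $\kappa$ is the value of the polynomial at the lattice point. The sets (0.9) are the polynomial sets of [4], placed on a random lattice. So the marks in Part III are needed.

*Example* 7.2. Let $\mathbf G=\mathrm{SL}_{d+1}$, $\Gamma=\mathbf G(\mathbf Z)$ and $E=\mathbf Q^{d+1}$. Take $e$ primitive and $W=(0,1]$. Then (0.9) is, up to scale, the limit process $\Lambda$ of the Farey points, found by Marklof [7]. We recall it only to show that the hypothesis on the unipotent radical in Part I is needed.

Let $\alpha$ and $\tau$ be the first and last rows of $g$. The first coordinates of the points of $\Lambda$ are $\alpha(w)/\tau(w)$, with $w$ a primitive integer vector. For pairwise nonproportional $w$ these rational functions have distinct poles, so they are linearly independent. Hence a.s. no difference of two distinct points of $\Lambda$ is repeated.

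If $\Pi$ is an ordinary cut-and-project set, then $\Pi-\Pi$ is locally finite. So for each $R$, only finitely many points of $\Lambda\cap\Pi$ have another such point within distance $R$. A translation invariant random finite set is empty. In any invariant coupling, $\Lambda\cap\Pi$ therefore has at most one point, and so is empty.

The general problem is now reduced, for the class treated here, to the choice of windows. What remains open is the following.

*Question* 7.3. Does every ergodic invariant point process which is not Poisson meet an invariant projective cut-and-project set in some invariant coupling?

Theorem 0.7 and Corollary 0.11 give an affirmative answer for processes over arithmetic systems and their inverse limits. By Margulis's arithmeticity theorem [6], this includes the quotients of connected linear semisimple groups of higher rank, without compact factors, by irreducible lattices.
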